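\documentclass{amsart}
\usepackage{amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\nabla}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\mean}[1]{\langle #1\rangle}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\mo}{mo}

\title[A short proof of boundary estimates]{A short proof of boundary estimates for elliptic operators with VMO coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

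\begin{document}

\begin{abstract}
We give a short proof of the boundary regularity estimate and the Hopf-Oleinik type estimate of Dong and Jeon for divergence form operators with VMO coefficients. Both follow from one inequality between consecutive scales, which rests on Caccioppoli's inequality and the theory for constant coefficients. The proof also replaces the $L^{p_0}$-mean oscillation, $p_0>1$, in the exponential factors by the $L^1$-mean oscillation.
\end{abstract}

\maketitle

\section{Introduction}
Without a Dini condition on the coefficients and the boundary, a solution of an elliptic equation can fail to be Lipschitz, and a positive solution can vanish at the boundary faster than linearly. Dong and Jeon \cite{DJ} quantified both failures for VMO coefficients. Here we derive their two estimates from a single short iteration.

\subsection{Boundary regularity}
Solutions of divergence form equations are $C^1$ when the $L^1$-mean oscillation of the coefficients is a Dini function. This was proved by Dong and Kim \cite{DK} using a weak type-$(1,1)$ estimate; see \cite{DEK,DJV} for the boundary case and \cite{Li} for an earlier result with an $L^2$ condition. Continuity of the coefficients is not enough \cite{JMV}.

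For homogeneous systems, Nguyen \cite{Ng} bounded interior averages of the gradient by the exponential of an integral of the $L^2$-mean oscillation, and treated exponents in $(1,2)$ by $L^p$ theory. The estimate of \cite{DJ} holds up to the boundary and allows nonzero data. Its proof combines $W^{1,p}$ estimates for VMO coefficients with an interior and a boundary iteration, which are joined by a case analysis.

\subsection{Hopf-Oleinik type lemma}
For the history of the boundary point lemma we refer to \cite{AN}, and for coefficients of Dini mean oscillation to \cite{RSS,DJV}. The lower bound for VMO coefficients in \cite{DJ} comes from a separate iteration, which uses the Carleson estimate and the boundary Harnack principle. Upper and lower bounds for non-divergence equations in $C^1$ domains are due to Torres-Latorre \cite{Tor}.

\subsection{Main results}
Let $n\ge2$ and $\Omega=\{x_n>\gamma(x')\}$, where $\gamma:\R^{n-1}\to\R$ is Lipschitz, $\gamma(0)=0$, and $\D\gamma(0)=0$. We put
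\[
\Omega_r:=\Omega\cap B_r,\qquad L:=\|\D\gamma\|_{L^\infty(B_1')},\qquad \nu:=e_n .
\]
The remaining notation is explained in Section~\ref{sec:prel}.

The first result is about the system
\begin{equation}\label{eq:pde}
\div(A\D u)=\div\bff\quad\text{in }\Omega_1,\qquad u=g\quad\text{on }\partial\Omega\cap B_1,
\end{equation}
where $u$ is $\R^m$-valued and $\div(A\D u)=D_\alpha(A^{\alpha\beta}D_\beta u)$. Given $p>n$, set
\[
\omega:=\omega_{A,1}+\omega_{\D\gamma,1},\qquad
\theta:=\omega_{\bff,p}+\omega_{\D g,p}+\omega_{A,p}+\omega_{\D\gamma,p},
\]
and
\[
\sigma(\rho):=\left(\|u\|_{L^2(\Omega_1)}+\|g\|_{L^2(\Omega_1)}+\int_\rho^1\frac{\theta(s)}s\,ds\right)\exp\left(C_0\int_\rho^1\frac{\omega(s)}s\,ds\right).
\]

\begin{theorem}\label{thm:reg}
Suppose that $A$ satisfies \eqref{eq:LH} in $\Omega_1$, that $A$ and $\D\gamma$ are of VMO, and that $\bff\in L^\infty(\Omega_1)$, $g\in W^{1,\infty}(\Omega_1)$, and $p>n$. If $u\in H^1(\Omega_1;\R^m)$ solves \eqref{eq:pde}, then
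\begin{equation}\label{eq:reg}
\frac{|u(x)-u(y)|}{|x-y|}\le C\sigma(|x-y|)\qquad\text{for }x,y\in\Omega_{1/2},\quad 0<|x-y|<1/4 .
\end{equation}
The constant $C_0$ in $\sigma$ depends only on $n,m,\la,L$. The constant $C$ depends in addition on $p$, $\omega$, $\|\bff\|_{L^\infty}$, and $\|\D g\|_{L^\infty}$.
\end{theorem}

\begin{remark}
In \cite[Theorem~1.1]{DJ}, the exponential contains $\omega_{A,p_0}+\omega_{\D\gamma,p_0}\ge\omega$, where $p_0>1$ and $1/2<1/p_0+1/p<1$, and the term $\|\D g\|_{L^\infty}$ is added to the right-hand side. Thus Theorem~\ref{thm:reg} contains that result. The passage to $p_0=1$ is a real gain: by \cite[Proposition~A.1]{DKL}, $\omega_{h,1}$ can be a Dini function while no $\omega_{h,p_0}$ with $p_0>1$ is.
\end{remark}

The second result is about scalar equations. Let
\[
\tilde\Omega:=\{x_n>\gamma(x')+1/4\}\cap B_{3/4},
\]
and let $\tilde\Omega_0$ be the component of $\tilde\Omega$ containing $\nu/2$.

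\begin{theorem}\label{thm:Hopf}
Suppose that $m=1$, that $A$ satisfies \eqref{eq:LH} in $\Omega_1$, and that $A$ and $\D\gamma$ are of VMO. If $u\in H^1(\Omega_1)$ is nonnegative and $\div(A\D u)=0$ in $\Omega_1$, then
\begin{equation}\label{eq:Hopf}
\frac{u(t\nu)}t\ge c\,u(\nu/2)\exp\left(-C\int_t^1\frac{\omega(s)}s\,ds\right),\qquad 0<t<1/2,
\end{equation}
where $c,C>0$ depend only on $n,\la,L,\omega$. The same estimate holds with $\|u\|_{L^2(\tilde\Omega_0)}$ in place of $u(\nu/2)$.
\end{theorem}

\begin{remark}
Theorem~1.4 of \cite{DJ} is stated with $\|u\|_{L^2(\tilde\Omega)}$ and with exponent $p_0>1$. Letting $t\to1/2$ there gives the Harnack inequality $\|u\|_{L^2(\tilde\Omega)}\le Cu(\nu/2)$. Conversely, this inequality and \eqref{eq:Hopf} give that statement. So we recover it in every domain in which it is valid, in particular when $\tilde\Omega$ is connected.

Some such proviso is implicit in \cite{DJ}. Indeed, let $\gamma=\gamma(x_1)$ be smooth and supported in $(1/8,1/4)$, with $\gamma(3/16)=2$. The indicator function of $\{x_1>3/16\}$ is then harmonic in $\Omega_1$. It vanishes on the $x_n$-axis, but not identically in $\tilde\Omega$.
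\end{remark}

The proof rests on two observations. Let $E$ be the scaled $L^1$ distance from $u$ to affine functions, $q$ the slope of the best approximation, and $a$ the $L^1$-mean oscillation of $A$.

First, if the affine function is subtracted \emph{before} the coefficients are frozen, the energy estimate suffices. It loses a square root, since the $L^2$-mean oscillation of $A$ is only bounded by $C\sqrt a$. But the term containing $q$ picks up this factor twice, so nothing is lost.

Second, for a large constant $K$ and $\bff=0$, the quantity $q+KE$ grows by at most a factor $1+Ca$ from one scale to the next, while $q-KE$ retains at least a factor $1-Ca$. The first fact gives Theorem~\ref{thm:reg} and the second gives Theorem~\ref{thm:Hopf}. We need no $W^{1,p}$ theory for variable coefficients, no weak type estimate, no Carleson estimate, and no boundary Harnack principle.

Several ingredients are borrowed. Approximation by polynomials at successive scales is the method of Campanato \cite{Cam} and Caffarelli \cite{Caf}. The $L^1$ duality argument, paired with a Caccioppoli inequality having an $L^1$ norm on the right, appears in \cite[Section~2]{Ng}. Quantities playing the role of $q+KE$ occur in \cite{Ng,DJ}. Proving a boundary point lemma by comparison with a solution close to an explicit function goes back to Finn and Gilbarg \cite{FG}.

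\subsection{Structure of the paper}
Section~\ref{sec:prel} fixes the notation and proves three lemmas of a standard kind. Section~\ref{sec:reg} contains the one-step inequality and the proof of Theorem~\ref{thm:reg}. Theorem~\ref{thm:Hopf} is proved in Section~\ref{sec:Hopf}.

\section{Preliminaries}\label{sec:prel}

We write $x=(x',x_n)$, $\R^n_+=\{x_n>0\}$, and $B_r^+(z)=B_r(z)\cap\R^n_+$. Balls in $\R^{n-1}$ carry a prime, and the center $0$ is omitted. Once a point $z\in\overline{\R^n_+}$ is fixed, we abbreviate
\[
V_r:=B_r^+(z),\qquad T_r:=B_r(z)\cap\{x_n=0\}.
\]
The set $T_r$ may be empty, so interior and boundary points are treated together. The set $V_r$ is convex and contains a ball of radius $r/2$. Hence the Poincar\'e inequality holds on $V_r$ uniformly in $z$, and
\begin{equation}\label{eq:affine}
|\D\ell|\le \frac Cr\fint_{V_r}|\ell|\qquad\text{for every affine }\ell .
\end{equation}

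\begin{definition}
Let $\mean h_\cD:=\fint_\cD h$ and $\mo(h;\cD):=\fint_\cD|h-\mean h_\cD|$. For a function $h$ on $\cD$ and $1\le p<\infty$, put
\[
\omega_{h,p}(r):=\sup_{x\in\cD}\left(\fint_{B_r(x)\cap\cD}|h-\mean h_{B_r(x)\cap\cD}|^p\right)^{1/p}.
\]
We take $\cD=B_1'$ for $\D\gamma$ and $\cD=\Omega_1$ for $A,\bff,\D g$. The function $h$ is \emph{of VMO} if $\omega_{h,1}(r)\to0$ as $r\to0$. For a cube $Q$, we let $[h]_Q$ be the supremum of $\mo(h;Q')$ over the cubes $Q'\subset Q$. All cubes are parallel to the axes.
\end{definition}

For every constant $\xi$ and every Lipschitz map $\Phi$,
\begin{equation}\label{eq:mo}
\mo(h;\cD)\le2\fint_\cD|h-\xi|,\qquad \mo(\Phi(h);\cD)\le2\operatorname{Lip}(\Phi)\mo(h;\cD).
\end{equation}
For bounded $h$ we also have
\begin{equation}\label{eq:sqrt}
\fint_\cD|h-\mean h_\cD|^2\le2\|h\|_{L^\infty(\cD)}\mo(h;\cD).
\end{equation}

\begin{condition}[Legendre-Hadamard ellipticity]
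There is $\la>0$ such that the matrices $A^{\alpha\beta}=(a^{\alpha\beta}_{ij})_{i,j=1}^m$ satisfy
\begin{equation}\label{eq:LH}
a^{\alpha\beta}_{ij}\xi_\alpha\xi_\beta\mu_i\mu_j\ge\la|\xi|^2|\mu|^2\quad(\xi\in\R^n,\ \mu\in\R^m),\qquad |A^{\alpha\beta}|\le1/\la .
\end{equation}
\end{condition}

For $m=1$ this is uniform ellipticity, without symmetry. Until the end of the proof of Proposition~\ref{prop:step}, $C$ depends only on $n,m,\la$ unless stated otherwise.

The first lemma is G\aa rding's inequality. It is trivial for scalar equations and for systems satisfying the Legendre condition, and it is the only place where singular integrals appear. The proof combines G\aa rding's partition of unity with commutators, as in the VMO theory of \cite{CFL}. We use the theorem of Coifman, Rochberg, and Weiss \cite{CRW}: the commutator of a Riesz transform with multiplication by $h$ has norm at most $C(n)\|h\|_{\mathrm{BMO}}$ on $L^2(\R^n)$.

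\begin{lemma}\label{lem:Garding}
There is $\delta_0=\delta_0(n,m,\la)>0$ such that, if $A$ satisfies \eqref{eq:LH} in a cube $Q$ and $[A]_Q\le\delta_0$, then
\begin{equation}\label{eq:coer}
\int A\D\varphi\cdot\D\varphi\ge\frac\la2\int|\D\varphi|^2
\end{equation}
for all $\varphi\in H^1_0(Q;\R^m)$.
\end{lemma}

\begin{proof}
Extend $A$ to $\R^n$ by repeated even reflection, so that $\|A\|_{\mathrm{BMO}}\le C\delta_0$. The constant tensors satisfying \eqref{eq:LH} form a compact convex set. On this set fix finitely many points $A_i$ and Lipschitz functions $\chi_i$ with $\sum\chi_i^2=1$, where $\chi_i$ is supported within distance $\la/4$ of $A_i$ in the operator norm. Put $X=\D\varphi$ and $X_i=\chi_i(A)X$.

Let $P$ be the orthogonal projection of $L^2(\R^n;\R^{m\times n})$ onto gradients. Its entries are, up to sign, products of two Riesz transforms. Since $PX=X$, the commutator theorem and \eqref{eq:mo} give $\|X_i-PX_i\|_2\le C\delta_0\|X\|_2$. By Plancherel's theorem and \eqref{eq:LH}, $\int A_iPX_i\cdot PX_i\ge\la\|PX_i\|_2^2$. Therefore
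\[
\int AX\cdot X=\sum_i\int AX_i\cdot X_i\ge\sum_i\int A_iX_i\cdot X_i-\frac\la4\|X\|_2^2\ge\Big(\frac{3\la}4-C\delta_0\Big)\|X\|_2^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Cac}
Let $|A^{\alpha\beta}|\le1/\la$, and let \eqref{eq:coer} hold for all $\varphi\in H^1_0(V_1)$. If $v\in H^1(V_1)$ vanishes on $T_1$ and $\div(A\D v)=\div G$ in $V_1$, then
\[
\|\D v\|_{L^2(V_{1/2})}\le C\big(\|v\|_{L^1(V_1)}+\|G\|_{L^2(V_1)}\big).
\]
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty(B_1(z))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}(z)$. Put $\eta=\zeta^{n+1}$, $\varphi=\eta v$, and $Y=v\otimes\D\eta$. Testing with $\eta\varphi$ gives
\[
\int A(\D\varphi-Y)\cdot(\D\varphi+Y)=\int\eta G\cdot(\D\varphi+Y),
\]
so $\|\D\varphi\|_2\le C(\|Y\|_2+\|G\|_2)$ by \eqref{eq:coer}. Since $|Y|\le C|\varphi|^{\frac n{n+1}}|v|^{\frac1{n+1}}$, the H\"older and Sobolev inequalities give
\[
\|Y\|_2\le C\|\varphi\|_{2n/(n-1)}^{\frac n{n+1}}\|v\|_1^{\frac1{n+1}}\le C\|\D\varphi\|_2^{\frac n{n+1}}\|v\|_1^{\frac1{n+1}}.
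\]
We conclude by Young's inequality.
\end{proof}

We use two classical facts about a constant tensor $\bar A$ satisfying \eqref{eq:LH}; see \cite{ADN,GM}.
\begin{enumerate}
\item[(a)] Let $\cD$ be a bounded smooth domain. If $\phi\in H^1_0(\cD)$ and $\div(\bar A\D\phi)=\psi$, then $\|\D\phi\|_{L^\infty(\cD)}\le C(n,m,\la,\cD)\|\psi\|_{L^\infty(\cD)}$.
\item[(b)] Let $h\in H^1$ solve $\div(\bar A\D h)=0$ in $B_r$, or in $B_r^+$ with $h=0$ on the flat boundary. Then $|D^2h|\le C(n,m,\la,r,r')\|h\|_{L^1}$ in the concentric ball or half ball of radius $r'<r$.
\end{enumerate}

\begin{lemma}\label{lem:const}
Let $\bar A$ be as above, $F\in L^2(V_{1/2})$, and $0<\ka\le1/16$. If $v\in H^1(V_{1/2})$ vanishes on $T_{1/2}$ and $\div(\bar A\D v)=\div F$ in $V_{1/2}$, then there is an affine function $\ell$, vanishing on $T_\ka$, with
\[
\fint_{V_\ka}|v-\ell|\le C\ka^2\|v\|_{L^1(V_{1/2})}+C\ka^{-n}\|F\|_{L^1(V_{1/2})}.
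\]
\end{lemma}

\begin{proof}
Put $\bar z=(z',0)$. If $z_n\ge1/8$, let $\cD=B_{1/8}(z)$. Otherwise let $\cD$ be the translate by $\bar z$ of a fixed smooth domain lying between $B_{1/4}^+$ and $B_{3/8}^+$. In both cases $V_{1/16}\subset\cD\subset V_{1/2}$.

Let $w,\phi\in H^1_0(\cD)$ solve $\div(\bar A\D w)=\div F$ and $\div(\bar A^*\D\phi)=-w/|w|$, where $\bar A^*$ is the adjoint tensor and $0/0=0$. By (a),
\[
\int_\cD|w|=\int_\cD\bar A\D w\cdot\D\phi=\int_\cD F\cdot\D\phi\le C\|F\|_{L^1(\cD)}.
\]
By (b), the function $h=v-w$ satisfies $|D^2h|\le C(\|v\|_{L^1(\cD)}+\|F\|_{L^1(\cD)})$ in $V_{1/16}$. Take for $\ell$ the first order Taylor polynomial of $h$ at $\bar z$ if $T_\ka\ne\emptyset$, and at $z$ otherwise. Then $\ell=0$ on $T_\ka$, and the claim follows from $|v-\ell|\le|h-\ell|+|w|$.
\end{proof}

\section{Proofs of main theorems}

\subsection{Proof of Theorem~\ref{thm:reg}}\label{sec:reg}
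We begin with a flat boundary. Fix $z\in\overline{\R^n_+}$ and $R>0$. Let $\bff$ be bounded, and let $u\in H^1(V_R;\R^m)$ satisfy
\begin{equation}\label{eq:flat}
\div(A\D u)=\div\bff\quad\text{in }V_R,\qquad u=0\quad\text{on }T_R .
\end{equation}
For $0<r\le R$, let $\ell_r$ minimize $\int_{V_r}|u-\ell|$ among the affine functions $\ell$ that vanish on $T_r$. Define
\begin{gather*}
E(r):=\frac1r\fint_{V_r}|u-\ell_r|,\qquad q(r):=|\D\ell_r|,\\
a(r):=\mo(A;V_r),\qquad b(r):=\mo(\bff;V_r)+\|\bff\|_{L^\infty}a(r).
\end{gather*}
Both theorems come from the next proposition.

\begin{proposition}\label{prop:step}
There are $\ka\in(0,1/16]$, $K\ge4^n$, and $\delta>0$, depending only on $n,m,\la$, with the following property. Suppose that $V_R$ lies in a cube $Q$ in which $A$ satisfies \eqref{eq:LH}, and that $[A]_Q\le\delta$. Put $S^\pm:=q\pm KE$. Then, for $0<r\le R$, we have $K^2a(r)\le1/4$ and
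\begin{align}
S^+(\ka r)&\le(1+K^2a(r))\,S^+(r)+K^2b(r),\label{eq:up}\\
S^-(\ka r)&\ge(1-K^2a(r))\,S^-(r)-K^2b(r).\label{eq:down}
\end{align}
\end{proposition}

\begin{proof}
Replacing $u$ by $u(rx)/r$, we may assume $r=1$. We write $E,q,a,b$ for the values at $1$. Note that $a\le C\delta$ by \eqref{eq:mo}, and take $\delta\le\delta_0$.

Let $\bar A$ and $\bar\bff$ be the averages over $V_1$, and set
\[
v:=u-\ell_1,\qquad G:=\bff-\bar\bff-(A-\bar A)\D\ell_1,\qquad F:=G-(A-\bar A)\D v .
\]
Then $v=0$ on $T_1$, and
\[
\div(A\D v)=\div G,\qquad \div(\bar A\D v)=\div F .
\]
By \eqref{eq:sqrt}, $\|A-\bar A\|_{L^2(V_1)}\le C\sqrt a$ and $\sqrt a\,\|\bff-\bar\bff\|_{L^2(V_1)}\le Cb$. Hence
\[
\|G\|_{L^1(V_1)}+\sqrt a\,\|G\|_{L^2(V_1)}\le C(aq+b).
\]
The Cauchy-Schwarz inequality and Lemmas~\ref{lem:Garding} and \ref{lem:Cac} now give
\[
\|F\|_{L^1(V_{1/2})}\le\|G\|_{L^1(V_1)}+C\sqrt a\,\big(E+\|G\|_{L^2(V_1)}\big)\le C\big(\sqrt a\,E+aq+b\big).
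\]
With $\ell$ from Lemma~\ref{lem:const}, the function $\ell_1+\ell$ is admissible at scale $\ka$. Thus
\[
E(\ka)\le C\ka E+C\ka^{-n-1}\big(\sqrt a\,E+aq+b\big).
\]
Since $\ell_1$ is also admissible at scale $\ka$, \eqref{eq:affine} gives
\[
|q(\ka)-q|\le\frac C\ka\fint_{V_\ka}|\ell_\ka-\ell_1|\le\frac{2C}\ka\fint_{V_\ka}|u-\ell_1|\le C\ka^{-n-1}E .
\]
Choose $\ka$ small, then $K$ large, and finally $\delta$ small, so that $K^2a\le1/4$ and
\[
E(\ka)\le\tfrac12E+K(aq+b),\qquad |q(\ka)-q|\le\tfrac14KE .
\]
These two inequalities combine to
\[
|S^\pm(\ka)-q|\le\tfrac34KE+K^2(aq+b).
\]
This yields \eqref{eq:up}. It also yields \eqref{eq:down}, because $3/4\le1-K^2a$.
\end{proof}

We now return to \eqref{eq:pde} and flatten the boundary. Put
\[
\Psi(x):=(x',x_n+\gamma(x')),\quad M:=1+L,\quad U:=\Psi^{-1}(\Omega_1),\quad Z:=\overline{\Psi^{-1}(\Omega_{1/2})}.
\]
The map $\Psi$ preserves volume, and $\Psi^{\pm1}$ are $M$-Lipschitz on $B_1'\times\R$. With $J=(D\Psi)^{-1}$, set $\hat u=u\circ\Psi$, $\hat g=g\circ\Psi$, and
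\[
\hat A^{\alpha\beta}=J_{\alpha k}J_{\beta l}\,(A^{kl}\circ\Psi),\qquad
\hat\bff_\alpha=J_{\alpha k}\,(\bff_k-A^{kl}D_lg)\circ\Psi .
\]
Then $\hat u-\hat g$ solves $\div(\hat A\D(\hat u-\hat g))=\div\hat\bff$ in $U$ and vanishes on the flat boundary. The tensor $\hat A$ satisfies \eqref{eq:LH} with a constant depending only on $n,m,\la,L$. From now on $\ka,K,\delta$ correspond to this constant, $a$ and $b$ are formed with $\hat A$ and $\hat\bff$, and $C,c$ have the dependence stated in the theorem being proved.

\begin{lemma}\label{lem:flat}
There is $R_0\le1/(16M)$, depending only on $n,m,\la,L,\omega$, such that the following holds for $z\in Z$ and $0<r\le R_0$. We have $V_{2r}\subset U$, and $V_r$ lies in a cube $Q\subset U$ with $[\hat A]_Q\le\delta$. Moreover,
\begin{alignat}{2}
a(r)&\le C(n,m,\la,L)\,\omega(s)&\qquad&\text{if }Mr\le s\le2Mr,\label{eq:a}\\
b(r)+\mo(\D\hat g;V_r)&\le C(s/r)^{n/p}\,\theta(s)&&\text{if }Mr\le s\le1/2.\label{eq:b}
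\end{alignat}
\end{lemma}

\begin{proof}
Let $B_r^+(y)\subset U$ with $y_n\ge0$, and let $s\ge Mr$. Then $\Psi(B_r^+(y))$ is a subset of $B_s(\Psi(y))\cap\Omega_1$, and it fills at least the fraction $\frac12(r/s)^n$ of that set. By \eqref{eq:mo} and H\"older's inequality,
\[
\mo(h\circ\Psi;B_r^+(y))\le4(s/r)^{n/\tau}\omega_{h,\tau}(s),\qquad \tau\in\{1,p\},\quad h\in\{A,\bff,\D g\}.
\]
(If $y_n=0$, the center $\Psi(y)$ is reached by continuity.) Projecting to $\R^{n-1}$ gives the same bound for $\D\gamma(x')$, up to a dimensional constant. Now $\hat A$ is a polynomial in $A\circ\Psi$ and $\D\gamma$, while $\hat\bff$ and $\D\hat g$ are polynomials in these, $\bff\circ\Psi$, and $\D g\circ\Psi$. All these functions are bounded, so \eqref{eq:mo} gives \eqref{eq:a} and \eqref{eq:b} for every such set $B_r^+(y)$.

For $z\in Z$ we have $V_{1/(4M)}\subset U$. Let $r\le1/(16\sqrt n M)$, and let $Q\subset\R^n_+$ be a cube of side $2r$ containing $V_r$. A subcube with center $y$ and side $t$ lies in $B^+_{\sqrt nt}(y)\subset V_{4\sqrt nr}\subset U$. Hence $[\hat A]_Q\le C\sup_{s\le2\sqrt nMr}\omega(s)$, which is at most $\delta$ for small $r$.
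\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Let $R=R_0$, $r_j=\ka^jR$, and $z\in Z$. Apply Proposition~\ref{prop:step} to $\hat u-\hat g$, and put
\[
S_j:=S^+(r_j)+\fint_{V_{r_j}}|\D\hat g|,\qquad a_j:=a(r_j),\qquad b_j:=b(r_j)+\mo(\D\hat g;V_{r_j}).
\]
The average of $|\D\hat g|$ increases by at most $C\mo(\D\hat g;V_{r_j})$ from $V_{r_j}$ to $V_{r_{j+1}}$. So \eqref{eq:up} gives
\begin{equation}\label{eq:rec}
S_{j+1}\le(1+K^2a_j)S_j+Cb_j .
\end{equation}
By the definition of $S^+$ and the Poincar\'e inequality for $\hat g$,
\begin{equation}\label{eq:osc}
\mo(\hat u;V_{r_j})\le Cr_jS_j .
\end{equation}
At the first scale,
\begin{equation}\label{eq:S0}
S_0\le C\big(\|u\|_{L^2(\Omega_1)}+\|g\|_{L^2(\Omega_1)}+b_0\big).
\end{equation}
For $S^+(R)$, this follows from \eqref{eq:affine}, since $\ell=0$ is admissible. For the other term, take a bump function $\zeta\in C_c^\infty(V_R)$ with $\int\zeta=1$ and use
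\[
\mean{\D\hat g}_{V_R}=-\int\hat g\otimes\D\zeta+\int\zeta\,\big(\mean{\D\hat g}_{V_R}-\D\hat g\big).
\]

Let $\rho=|x-y|<1/4$. Let $k$ be the largest index with $r_k\ge2M\rho$, or $k=0$ if there is none. Then $c\rho\le r_k\le C\rho$. For $j<k$, the intervals $[Mr_j,2Mr_j]$ are disjoint and lie in $[\rho,1]$. Integrating \eqref{eq:a} and \eqref{eq:b} over them against $ds/s$ gives
\begin{equation}\label{eq:sums}
\sum_{j<k}a_j\le C(n,m,\la,L)\int_\rho^1\frac{\omega(s)}s\,ds,\qquad \sum_{j<k}b_j\le C\int_\rho^1\frac{\theta(s)}s\,ds .
\end{equation}
For $j\ge k$, we integrate \eqref{eq:b} over $[s_0,2s_0]$, where $s_0=\max\{Mr_k,\rho\}$, and get
\begin{equation}\label{eq:tail}
b_j\le C(r_k/r_j)^{n/p}\int_\rho^1\frac{\theta(s)}s\,ds .
\end{equation}
Iterating \eqref{eq:rec} and using \eqref{eq:S0}--\eqref{eq:tail}, we find
\[
S_k\le\Big(S_0+C\sum_{j<k}b_j\Big)\exp\Big(K^2\sum_{j<k}a_j\Big)\le C\sigma(\rho).
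\]
Since $\ka(1+K^2a_j)\le1/2$, \eqref{eq:rec} also gives $r_{j+1}S_{j+1}\le\frac12r_jS_j+Cr_jb_j$. We sum this over $j\ge k$, using \eqref{eq:tail} and $p>n$:
\[
\sum_{j\ge k}r_jS_j\le2r_kS_k+C\sum_{j\ge k}r_jb_j\le C\rho\,\sigma(\rho).
\]
By \eqref{eq:osc}, the averages $\mean{\hat u}_{V_{r_j}}$ converge. Their limit equals $\hat u(z)$ at Lebesgue points, and we take it as the value of $\hat u(z)$ everywhere in $Z$. Telescoping gives
\begin{equation}\label{eq:final}
\fint_{B^+_{r_k}(z)}|\hat u-\hat u(z)|\le C\rho\,\sigma(\rho).
\end{equation}

Apply \eqref{eq:final} at the points $\Psi^{-1}(x)$ and $\Psi^{-1}(y)$, which are at most $M\rho$ apart. If $r_k\ge2M\rho$, both domains of integration contain $B^+_{r_k/2}(\Psi^{-1}(x))$, and \eqref{eq:reg} follows from the triangle inequality. Otherwise $\rho\ge c$, and \eqref{eq:final} gives
\[
|u(x)|+|u(y)|\le C\rho\,\sigma(\rho)+C\|u\|_{L^2(\Omega_1)}\le C\rho\,\sigma(\rho).\qedhere
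\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Hopf}}\label{sec:Hopf}
We keep the notation above, with $m=1$, $z=0$, and $\bff=g=0$. Thus $V_r=B_r^+$, $b=0$, and $\hat u(te_n)=u(t\nu)$. We use the weak maximum principle and the interior Harnack inequality for bounded measurable coefficients \cite[Theorems~8.1 and 8.20]{GT}.

\begin{proof}[Proof of Theorem~\ref{thm:Hopf}]
\emph{Step 1.} We construct a solution with $S^->0$ at the first scale. For $R\le R_0$ and $0<\e<1/4$, put $\psi=(x_n-\e R)_+$, and let $v$ solve
\[
\div(\hat A\D v)=0\quad\text{in }B_R^+,\qquad v-\psi\in H^1_0(B_R^+).
\]
Then $v\ge0$, and $v=0$ on $T_R$. Testing with $v-\psi$ and using \eqref{eq:sqrt}, we get
\[
\fint_{B_R^+}|\D(v-\psi)|^2\le C\fint_{B_R^+}\big|\hat A\D\psi-\mean{\hat A}_{B_R^+}e_n\big|^2\le C(a(R)+\e).
\]
Let $E,q,S^-$ refer to $v$. The function $x_n$ is admissible at scale $R$, and $|\psi-x_n|\le\e R$. So \eqref{eq:affine} and the Poincar\'e inequality give
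\[
E(R)+|q(R)-1|\le\frac CR\fint_{B_R^+}|v-x_n|\le C(a(R)+\e)^{1/2},
\]
with $C$ independent of $R$ and $\e$. By \eqref{eq:a}, we can fix $\e$ and $R$, depending only on $n,\la,L,\omega$, so that $S^-(R)\ge1/2$.

Put $r_k=\ka^kR$. We iterate \eqref{eq:down}, use $1-s\ge e^{-2s}$ on $[0,1/4]$, and sum \eqref{eq:a} as in \eqref{eq:sums}. This gives
\begin{equation}\label{eq:lower}
S^-(r_k)\ge\frac12\prod_{j<k}\big(1-K^2a(r_j)\big)\ge\frac12\exp\left(-C\int_{r_k}^1\frac{\omega(s)}s\,ds\right).
\end{equation}

\medskip\noindent\emph{Step 2.} We compare $\hat u$ with $v$. The segment from $0$ to $e_n/2$ lies in $Z$, so $B_{2R}^+(te_n)\subset U$ for $0\le t\le1/2$. By the Harnack inequality, $\hat u\ge c\,u(\nu/2)$ on $B_R^+\cap\{x_n>\e R\}$ and at the points $te_n$ with $R\le t\le1/2$. This proves \eqref{eq:Hopf} for $t\ge R$. It also shows that $\hat u\ge c\,u(\nu/2)\psi$ in $B_R^+$. By the maximum principle,
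\[
\hat u\ge c\,u(\nu/2)\,v\quad\text{in }B_R^+ .
\]

For $t<R$, choose $k$ with $r_{k+1}<t\le r_k$, and let $B=B_{r_k/4}(r_ke_n/2)$. We have $|\ell_{r_k}|=q(r_k)x_n$ in $B$, and $|B^+_{r_k}|/|B|=4^n/2\le K/2$. Hence
\[
\fint_Bv\ge\fint_B|\ell_{r_k}|-\fint_B|v-\ell_{r_k}|\ge\frac{r_k}2\big(q(r_k)-KE(r_k)\big)=\frac{r_k}2S^-(r_k).
\]
The Harnack inequality in $B_{2r_k}^+$ now gives
\[
u(t\nu)\ge c\fint_B\hat u\ge c\,u(\nu/2)\,t\,S^-(r_k),
\]
and \eqref{eq:Hopf} follows from \eqref{eq:lower}.

Finally, $\tilde\Omega_0$ is a connected subset of $B_{3/4}$ at distance at least $1/(4M)$ from $\partial\Omega_1$. Each of its points is therefore joined to $\nu/2$ by a Harnack chain whose length is bounded in terms of $n$ and $L$. Thus $\|u\|_{L^2(\tilde\Omega_0)}\le Cu(\nu/2)$, which gives the last assertion.
\end{proof}

\begin{thebibliography}{JMV09}

\bibitem[ADN64]{ADN} S. Agmon, A. Douglis, and L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II}, Comm. Pure Appl. Math. \textbf{17} (1964), 35--92.

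\bibitem[AN22]{AN} D. E. Apushkinskaya and A. I. Nazarov, \emph{The normal derivative lemma and surrounding issues}, Russian Math. Surveys \textbf{77} (2022), 189--249.

\bibitem[Caf89]{Caf} L. A. Caffarelli, \emph{Interior a priori estimates for solutions of fully non-linear equations}, Ann. of Math. (2) \textbf{130} (1989), 189--213.

\bibitem[Cam65]{Cam} S. Campanato, \emph{Equazioni ellittiche del II$^\circ$ ordine e spazi $\mathfrak L^{(2,\lambda)}$}, Ann. Mat. Pura Appl. (4) \textbf{69} (1965), 321--381.

\bibitem[CFL91]{CFL} F. Chiarenza, M. Frasca, and P. Longo, \emph{Interior $W^{2,p}$ estimates for nondivergence elliptic equations with discontinuous coefficients}, Ricerche Mat. \textbf{40} (1991), 149--168.

\bibitem[CRW76]{CRW} R. R. Coifman, R. Rochberg, and G. Weiss, \emph{Factorization theorems for Hardy spaces in several variables}, Ann. of Math. (2) \textbf{103} (1976), 611--635.

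\bibitem[DEK18]{DEK} H. Dong, L. Escauriaza, and S. Kim, \emph{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators: part II}, Math. Ann. \textbf{370} (2018), 447--489.

\bibitem[DJ25]{DJ} H. Dong and S. Jeon, \emph{Boundary estimates for elliptic operators in divergence form with VMO coefficients}, arXiv:2502.02755.

\bibitem[DJV24]{DJV} H. Dong, S. Jeon, and S. Vita, \emph{Schauder type estimates for degenerate or singular elliptic equations with DMO coefficients}, Calc. Var. Partial Differential Equations \textbf{63} (2024), Paper No. 239.

\bibitem[DK17]{DK} H. Dong and S. Kim, \emph{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators}, Comm. Partial Differential Equations \textbf{42} (2017), 417--435.

\bibitem[DKL26]{DKL} H. Dong, S. Kim, and S. Lee, \emph{Direct proofs of Harnack inequalities for elliptic and parabolic equations in double divergence form}, arXiv:2612.16117.

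\bibitem[FG57]{FG} R. Finn and D. Gilbarg, \emph{Asymptotic behavior and uniqueness of plane subsonic flows}, Comm. Pure Appl. Math. \textbf{10} (1957), 23--63.

\bibitem[GM12]{GM} M. Giaquinta and L. Martinazzi, \emph{An introduction to the regularity theory for elliptic systems, harmonic maps and minimal graphs}, 2nd ed., Edizioni della Normale, Pisa, 2012.

\bibitem[GT01]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem[JMV09]{JMV} T. Jin, V. Maz'ya, and J. Van Schaftingen, \emph{Pathological solutions to elliptic problems in divergence form with continuous coefficients}, C. R. Math. Acad. Sci. Paris \textbf{347} (2009), 773--778.

\bibitem[Li17]{Li} Y. Y. Li, \emph{On the $C^1$ regularity of solutions to divergence form elliptic systems with Dini-continuous coefficients}, Chinese Ann. Math. Ser. B \textbf{38} (2017), 489--496.

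\bibitem[Ngu22]{Ng} L. Nguyen, \emph{Mean oscillation gradient estimates for elliptic systems in divergence form with VMO coefficients}, arXiv:2204.12958.

\bibitem[RSS22]{RSS} F. Rend\'on, B. Sirakov, and M. Soares, \emph{Boundary weak Harnack estimates and regularity for elliptic PDE in divergence form}, arXiv:2207.13679.

\bibitem[Tor24]{Tor} C. Torres-Latorre, \emph{Boundary estimates for non-divergence equations in $C^1$ domains}, preprint, 2024.

\end{thebibliography}

\end{document}
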